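# The magnetization term in the ground state energy of heavy atoms and molecules in combined magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the ground state energy of a heavy atom or molecule in a constant external magnetic field $B$ combined with a self-generated field, for all $B\le Z^3$ and all subcritical couplings. Besides the Scott correction, the asymptotics contains a magnetization term, of size $\alpha Z^3\log(BZ^{-4/3})$ in strong fields. For atoms the remainder is $O(Z^{2-\delta}+B^{4/5}Z^{3/5})$.

## 1. Introduction

Let $D_A=\sigma\cdot(-i\nabla-A)$, $V=\sum_{m\le M}Z_m|x-y_m|^{-1}$ and $Z=\sum Z_m$. On $\bigwedge^NL^2(\mathbb R^3,\mathbb C^2)$ consider
$$\mathsf H_A=\sum_j(D_A^2-V)_{x_j}+\sum_{j<k}|x_j-x_k|^{-1}.$$
Here $A=A^0+a$, where $A^0=\frac12B(-x_2,x_1,0)$ gives the external field and $b=\nabla\times a$ is the self-generated field. The ground state energy is
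$$E_N^*=\inf_{a\in C_0^\infty}\Big(\inf\operatorname{Spec}\mathsf H_{A^0+a}+\alpha^{-1}\int|b|^2dx\Big).\tag{1.1}$$
We write $E^0_N=\inf\operatorname{Spec}\mathsf H_{A^0}$.

Let $\mathcal E^{\rm TF}_N$ be the magnetic Thomas–Fermi energy in the external field, and $W$ the Thomas–Fermi potential plus the chemical potential. The pressure and the magnetization are
$$P_B(w)=\frac B{3\pi^2}\Big(w_+^{3/2}+2\sum_{n\ge1}(w-2nB)_+^{3/2}\Big),\qquad \mu_B(w)=\partial_BP_B(w).\tag{1.2}$$
With $\mu=\mu_B(W)$, put
$$\mathcal M=\frac1{4(2\pi)^3}\int\frac{k_1^2+k_2^2}{|k|^2}|\hat\mu(k)|^2dk,\quad\text{so that}\quad-\alpha\mathcal M=\inf_a\int(\alpha^{-1}|b|^2-\mu b_3)\,dx.\tag{1.3}$$
For atoms our main result (Theorem 5.3) is
$$E^*_N=\mathcal E^{\rm TF}_N+2S(\alpha Z)Z^2-\alpha\mathcal M+O\big(Z^{2-\delta}+B^{4/5}Z^{3/5}\big).\tag{1.4}$$
It holds for all $0<B\le Z^3$ and $\alpha Z\le\kappa^*$. Here $\kappa^*$ is any number below the threshold at which the Scott coefficient $S$ becomes $-\infty$. For $B\ge Z^{4/3}$,
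$$\mathcal M=\frac2{45\pi^3}Z^3\log(BZ^{-4/3})+O(Z^3).\tag{1.5}$$
Theorem 5.1 is the corresponding statement for molecules.

For the external field alone, the leading term is due to Lieb, Solovej and Yngvason [LSY], and the Scott term with remainder estimates to Ivrii [I2, I3]. For $B=0$, the Scott term with a self-generated field is due to Erdős, Fournais and Solovej [EFS].

The combined field was treated by Ivrii [I1], for small $\alpha Z$. For $B\ge Z^{4/3}$ his main theorem [I1, Section 7.4] assumes in addition that
$$\alpha\le B^{-4/5}Z^{2/5}|\log Z|^{-K}.\tag{1.6}$$
In the best case it states $E^*_N=\mathcal E_N^{\rm TF}+\frac14Z^2$ with the remainder
$$O\big(B^{1/3}Z^{4/3}+B^{4/5}Z^{3/5}+\alpha Z^3+\alpha^{16/9}B^{82/45}Z^{49/45}|\log Z|^K\big).\tag{1.7}$$
For fixed $\alpha Z$, condition (1.6) stops short of $B=Z^{7/4}$, where (1.7) reaches the size of the leading term. Formula (1.4) compares with this as follows.

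- Neither (1.6) nor the smallness of $\alpha Z$ is needed.
- The remainder is $o(Z^2)$ for $B\ll Z^{7/4}$. For $B\ge Z^{7/4}$ it is the same as without the self-generated field.
- For fixed $\alpha Z$ and $B\gg Z^{4/3}$, the magnetization term exceeds the Scott term. In particular, the term $\alpha Z^3$ in (1.7) is too small by a logarithm (Remark 5.4).

The minimization (1.3) appears in the formal local theory of [I1, Section 2.2], but not in the final asymptotics there.

### Plan of the paper

Sections 2 and 3 contain the local theory. We use no regularity of a minimizing field: all estimates hold for every $a$ and involve only $\int|b|^2$. The method is gauge covariant perturbation theory in the spirit of Nenciu [N], with the gauge centred on a line of the external field. Section 4 treats the Thomas–Fermi potential, and Section 5 contains the main theorems. The appendices collect three auxiliary estimates.

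We write $x^-=\min(x,0)$ and $\|\cdot\|$ for the $L^2$ norm. A density matrix is an operator $0\le\gamma\le1$, and $\rho_\gamma$ is its density. The absolute constant $\delta>0$ may decrease from line to line.

### Unfinished business

Our $\delta$ is small. If $B\le Z^{4/3-\delta}$, or if $\alpha\le Z^{-1-\delta}$ and $B\le Z^{7/4-2\delta}$, the remainders stated in [I1] can be smaller than ours. For molecules our remainder contains the mean-field error of the problem without self-generated field, which we do not improve. We do not treat $B>Z^3$ or the critical coupling itself.

## 2. Local semiclassical trace asymptotics: Preparation

### 2.1. Toy-model

In Sections 2 and 3 the unit of length is the local wavelength. The large parameter $L$ is the distance over which the potential varies. (In the notation of [I1], $L=h^{-1}$ and $B=\beta h$.) We distinguish three cases, and fix in each a radius $l$ and an energy scale $T$:
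$$\begin{array}{llll}\text{weak:}&B\le L^{-19/40},&l=L^{3/5},&T=L^{-9/20};\\ \text{moderate:}&L^{-19/40}<B\le10,&l=L,&T=(BL)^{-1};\\ \text{strong:}&B>10,&l=L,&T=L^{-59/40}.\end{array}\tag{2.1}$$
Let $H_a=D_{A^0+a}^2-W$ with $a\in C_0^\infty$ and
$$|W|\le1,\qquad|\nabla W|\le CL^{-1},\qquad W=\text{const for }|x|\ge2l.\tag{2.2}$$
In the strong case we also assume that
$$|\nabla^2W|\le CL^{-2},\qquad[\nabla^2W]_{C^{1/2}}\le CL^{-5/2},\qquad W=-1\text{ for }|x|\ge2L.\tag{2.3}$$
Let $0\le\psi\le1$ be supported in $\{|x|\le l\}$, with $|\nabla\psi|\le C/l$. Errors will be measured by
$$\Xi=l^3+L^2\|b\|^2.$$

### 2.2. Formal semiclassical theory

Linearizing $-\int\psi P_{|Be_3+b|}(W)$ in $b$ gives $-\int\psi\mu_B(W)b_3$. We need the following bounds.

**Proposition 2.1.** *We have*
$$|\mu_B(w)|\le C\min(w_+^{3/2},B^{1/2}w_+),\qquad|\mu_B(w)-\mu_B(w')|\le C(w_++w_+')^{7/6}|w-w'|^{1/3}.\tag{2.4}$$

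*Proof.* Let $\varphi(s)=\frac d{ds}[s(w-s)_+^{3/2}]$. Then $3\pi^2\mu_B(w)=\varphi(0)+2\sum_{n\ge1}\varphi(2nB)$. For $w\le2B$ this equals $w_+^{3/2}$. Otherwise it is $B^{-1}$ times the error of the trapezoidal rule for $\int_0^\infty\varphi=0$. It is therefore bounded by $CB\int_0^{w-B}|\varphi''|+CwB^{1/2}\le CwB^{1/2}$.

For the second bound, scale so that $w_++w_+'=1$ and put $s=|w_+-w_+'|$. Termwise estimation gives $C(s^{1/2}+s/B)$. Use this if $B\ge s^{2/3}$, and the first bound otherwise. ∎

Fix an even $\chi\in C_0^\infty(-1,1)$ with $\int\chi=1$ and $\int s^2\chi=0$, and put $\chi_T=T^{-1}\chi(\cdot/T)$. Let $f\in C_0^\infty(-2,2)$ be $x^-*\chi_T$ times a fixed cutoff equal to $1$ on $[-1,1]$. We use the Helffer–Sjöstrand formula
$$f(H)=\pi^{-1}\int\bar\partial\tilde f(\zeta)(H-\zeta)^{-1}d^2\zeta.$$
Write $y=|\operatorname{Im}\zeta|$ and $\tau=|\operatorname{Re}\zeta|+T$. We take $\tilde f$ supported in $\{|\operatorname{Re}\zeta|\le2,\ y\le\min(\tau,1)\}$, with $|\bar\partial\tilde f|\le C(y/\tau)^k$ and $k$ large. Then, for positive $\Phi$ whose values at comparable arguments are comparable,
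$$\int|\bar\partial\tilde f|\,\Phi(y)\,d^2\zeta\le C\int_T^1y\,\Phi(y)\,dy.\tag{2.5}$$

### 2.3. Estimates of the Green function

Use coordinates $(v,t)\in\mathbb R^2\times\mathbb R$, and write $D_0=D_{A^0}=D_\perp-i\sigma_3\partial_t$. For fixed $z\in\mathbb R^2$ let
$$h=-\partial_t^2-W(z,t),\qquad K=D_0^2-W(z,t)=D_\perp^2+h.$$
Let $G(v;t,t_0)$ be the kernel of $(K-\zeta)^{-1}$ with source at $(0,t_0)$. It is a diagonal matrix, radial in $v$ and symmetric in $t,t_0$. Let $G^\circ$ be the same kernel for a constant potential $w$, $|w|\le1$. By $\|\cdot\|_t$ we denote the norm in $L^2(dv\,dt_0)$ at fixed $t$.

Put $\bar y=\max(y,L^{-1})$ in the strong case and $\bar y=\max(y,L^{-1/2})$ otherwise. Define
$$r(y)=\frac{(1+B)^{1/2}}{B+y},\qquad n(y)=\bar y+B\bar y^{1/2},\qquad m(y)=\frac{n(y)^{1/2}}y.\tag{2.6}$$
Finally, let $m_\perp=B^{1/4}$ in the strong case and $m_\perp=m$ otherwise. In all cases $m_\perp\le m$.

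**Proposition 2.2.** *For integers $k\ge0$ and $j\ge1$,*
$$\||v|^kG\|_t\le Cr(y)^km,\qquad\||v|^j\partial_tG\|_t\le Cr(y)^jm,\qquad\||v|^jD_\perp G\|_t\le Cr(y)^jm_\perp.\tag{2.7}$$
*The same bounds hold for $G^\circ$, and $\|(t-t_0)G^\circ\|_t\le Cm/y$. If $|w-W(z,t)|\le d/L$, the first and third bounds hold for $G-G^\circ$ with the extra factor $(y^{-1}+d)/(Ly)$.*

*Proof.* (i) Let $g_t(\lambda)=(h+\lambda-\zeta)^{-1}\delta_t\in L^2(\mathbb R)$. For the constant potential,
$$g^\circ_t=(2\varkappa)^{-1}e^{-\varkappa|\cdot-t|},\qquad\varkappa^2=\lambda-w-\zeta,\qquad\operatorname{Re}\varkappa\ge y/(2|\varkappa|).$$
Hence $y^2B\sum_n\|g^\circ(2nB)\|^2\le C(y+By^{1/2})$. The resolvent identity gives
$$\|g-g^\circ\|\le C(Ly)^{-1}(y^{-1}+d)\|g^\circ\|.$$
It follows that
$$B\sum_n\|g(2nB)\|^2\le Cm^2.$$
Indeed, for $y\ge L^{-1/2}$ we take $d=0$. For smaller $y$ we use that $y^2\|g\|^2$ increases with $y$, together with Proposition A.2(i) in the strong case.

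For bounded $\lambda$, the equation $(1-\partial_t^2)g_t=\delta_t+(1+W+\zeta-\lambda)g_t$ gives
$$\|\partial_tg_t\|\le C+C\int e^{-|t-s|}\|g_s\|ds.$$
For $\lambda\ge20$, the norms of $g$, $\partial_tg$ and $g-g^\circ$ are $O(\lambda^{-3/4})$, $O(\lambda^{-1/4})$ and $O((1+d)L^{-1}\lambda^{-3/4})$. By Cauchy's estimate, each $\lambda$-derivative gains a factor $\lambda^{-1}$.

(ii) With $s=B|v|^2/2$, the two entries of $G$ are
$$\frac B{2\pi}\sum_nL_n(s)e^{-s/2}g(2nB),\qquad\frac B{2\pi}\sum_nL_n(s)e^{-s/2}g(2(n+1)B).$$
For either entry, $D_\perp G$ has modulus $\frac{B^2|v|}{2\pi}|\sum_nL_n^{(1)}(s)e^{-s/2}g(2(n+1)B)|$. Sum by parts using $L_n^{(k-1)}=L_n^{(k)}-L_{n-1}^{(k)}$, and use the orthogonality of the Laguerre polynomials $L_n^{(k)}$. With $\Delta$ the difference quotient of step $2B$, we get
$$\begin{aligned}\||v|^kG\|_t^2&\le CB\sum_n((n+1)B)^k\|\Delta^kg(2nB)\|^2,\\ \||v|^jD_\perp G\|_t^2&\le CB\sum_n((n+1)B)^{j+1}\|\Delta^jg(2(n+1)B)\|^2.\end{aligned}\tag{2.8}$$
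The same inequalities hold for $\partial_tG$ and $G-G^\circ$.

For $\lambda<20$,
$$\|\Delta^kg(\lambda)\|\le C(B+y)^{-k}\max_{0\le i\le k}\|g(\lambda+2iB)\|.$$
This is trivial if $B\ge cy$. Otherwise it follows from Cauchy's estimate on discs of radius $y/2$, on which the bounds in (i) change only by constant factors. The same argument applies to $\partial_tg$ and $g-g^\circ$.

Thus the terms with $\lambda<20$ contribute at most $Cr(y)^{2k}m^2$. Those with $\lambda\ge20$ contribute at most $C(1+B)^{1/2-k}$. In the strong case the second sum in (2.8) contains only the latter. ∎

### 2.4. Expansion in the self-generated field

Divide $\mathbb R^2$ into squares $Q$ of side $r=r(T)$, with centres $z_Q$. Given $x_0=(z,t_0)$ with $z\in Q$, write $x=(z+v,t)$. Choose the gauge $A=A^0(v)+a^z$, where
$$a^z(x)=\int_0^1\operatorname{diag}(s,s,1)\,\big(b(z+sv,t)\times v\big)\,ds.\tag{2.9}$$
Let $K$ and $G=G^Q$ be as in Subsection 2.3, for the potential $W(z_Q,t)$. With $\omega=W-W(z_Q,t)$,
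$$U:=H_a-K=-D_A\,\sigma\cdot a^z-\sigma\cdot a^z\,D_0-\omega,\qquad|\omega|\le C(r+|v|)/L.\tag{2.10}$$
Put $\mathcal R(x_0)=\||a^z|G\|+\||a^z|D_0G\|+\|\omega G\|$, with norms taken in $x$. For every ball $S$ of radius $l$ and $y\ge T$,
$$\int_S\mathcal R^2dx_0\le Cr^2m^2(\|b\|^2+L^{-2}|S|)\le Cr^2m^2L^{-2}\Xi.\tag{2.11}$$
To see this, use $|a^z|^2\le|v|^2\int_0^1|b(z+sv,t)|^2ds$ and insert
$$1\le C(1+|v|/r)^4(1+|z+sv-z_Q|/r)^{-4}.\tag{2.12}$$
Integrate over $z\in Q$, then over $v,t_0$ by (2.7), and sum over $Q$. For $y<T$, (2.11) holds with an extra power of $T/y$, which is harmless in (2.5).

Let $P=1(|H_a|\le T)$ and $\zeta=iT$. Since $\delta_{x_0}=(H_a-\zeta)G-UG$,
$$\|P\delta_{x_0}\|\le2T\|G\|+C\mathcal R(x_0).\tag{2.13}$$
Here and below, formulas with $\delta_{x_0}$ are justified by mollifying it, since $a^z$ vanishes on the axis.

The same argument with $T$ replaced by $1$ uses only the first two conditions in (2.2). For any set $S$ and fixed $C_1$ it gives
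$$\operatorname{Tr}1_S\,1(H_a\le C_1)\le C(1+B)|S|+C\|b\|^2.\tag{2.14}$$
Take $W=0$ and rescale. With $P_e=1(D_A^2\le e)$ we have $1_S\le2P_e1_SP_e+2D_A^2/e$, a splitting used by Rumin [R]. So for every density matrix and every $e>0$,
$$\int_S\rho_\gamma\le2e^{-1}\operatorname{Tr}D_A^2\gamma+C(e^{3/2}+Be^{1/2})|S|+Ce^{-1/2}\|b\|^2.\tag{2.15}$$

**Proposition 2.3.** *We have*
$$\Big|\operatorname{Tr}\psi\big(f(H_a)-f(H_0)\big)+\int\psi\mu_B(W)b_3\Big|\le CL^{-101/100}\Xi+CBL,$$
*and the last term is needed only in the strong case.*

*Proof.* (i) On the diagonal at $x_0$, use
$$(H_a-\zeta)^{-1}=R_0-R_0UR_0+R_0U(H_a-\zeta)^{-1}UR_0,\qquad R_0=(K-\zeta)^{-1}.$$
The term $R_0$ and the term linear in $\omega$ are the same for $H_a$ and $H_0$, so they cancel. The operator $\langle D_A\rangle(H_a-\zeta)^{-1}\langle D_A\rangle$ has norm at most $C/y$. Hence the last term, and the term with $|a^z|^2$, are bounded by $C\mathcal R^2/y$.

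By (2.1) and (2.6), in all three cases
$$r^2\int_T^1m(y)^2dy\le CL^{39/40}.\tag{2.16}$$
By (2.5) and (2.11), these terms therefore contribute $O(L^{-41/40}\Xi)$.

(ii) Consider the term linear in $a^z$. The matrix $G$ is diagonal and $G(\bar\zeta)=\overline{G(\zeta)}$. So products of $\sigma_3$ with $\sigma_1,\sigma_2$ drop out of the spin trace, and the two terms with $a^z_3\partial_t$ cancel. What remains is
$$\int\Big(\int_0^1s\,b_3(z+sv,t)\,ds\Big)\mathcal B(G)\,dv\,dt,$$
where $\mathcal B(G)$ is bilinear in $G$ and $|v|D_\perp G$, with bounded coefficients.

After integration against $\psi(x_0)$ this becomes $\int\mathsf k\,b_3\,dx'$, where for $x'=(z',t)$
$$\mathsf k(x')=\int_0^1s\,ds\int\psi(z'-sv,t_0)\,\mathcal B(G^Q)\,dv\,dt_0,\qquad Q\ni z'-sv.$$
We compare it with $\mathsf k^\circ(x')=\frac12\psi(x')\int\mathcal B(G^\circ)\,dv\,dt_0$, where $w=W(x')$.

Put $\beta=r(y)mm_\perp$. By (2.7), both functions have $L^1$ norm at most $C\beta l^3$. Moreover,
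$$|\mathsf k-\mathsf k^\circ|\le C\beta\vartheta,\qquad\vartheta=\min\Big\{1,\Big(\frac1{Ly}+\frac1l\Big)\Big(\frac1y+r\Big)\Big\}.$$
Indeed, to replace $G^Q$ by $G^\circ$ we apply Proposition 2.2 with $d=C|z'-z_Q|$ and sum over $Q$ by (2.12). To freeze $\psi$ we use $|\nabla\psi|\le C/l$. As before, for $y<T$ there is a harmless power of $T/y$.

Hence $\|\mathsf k-\mathsf k^\circ\|\le C\beta\vartheta^{1/2}l^{3/2}$, and replacing $\mathsf k$ by $\mathsf k^\circ$ costs at most $C\epsilon\,l^{3/2}\|b\|$, where $\epsilon=\int_T^1y\beta\vartheta^{1/2}dy$. We estimate $\epsilon$.

- In the weak case $y\beta\le C/y$ and $\vartheta\le CL^{-1/10}$, so $\epsilon\le CL^{-1/20}\log L$.
- In the moderate case $y\beta\le Cn/(y(B+y))$ and $\vartheta\le C\min(1,L^{-1/2}/y)$, so $\epsilon\le CL^{-1/80}$.
- In the strong case $y\beta\le C(B\bar y)^{1/4}$ and $\vartheta\le C\min(1,L^{-1}y^{-2})$, so $\epsilon\le CB^{1/4}L^{-1/2}$.

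In the first two cases use $l^{3/2}\|b\|\le\Xi/L$. In the third use
$$B^{1/4}L\|b\|\le L^{99/100}\|b\|^2+BL+L^{51/50}.$$

(iii) Apply the same expansion to the constant potential $w$ and a small constant field $b\parallel e_3$. It shows that
$$\pi^{-1}\int\bar\partial\tilde f\,\mathsf k^\circ\,d^2\zeta=\psi\,\partial_B\big[\operatorname{tr}f(D_0^2-w)(0,0)\big]=-\psi\,(\mu_B*\chi_T)(w).$$
By (2.4), $\mu_B*\chi_T=\mu_B+O(T^{1/3})$. ∎

## 3. Local semiclassical trace asymptotics: Tauberian estimates

It remains to estimate $\operatorname{Tr}\psi u(H_a)$, where $u=x^--x^-*\chi_T$. The case $a=0$ is included. Since $|u|\le CT1_{[-T,T]}$, (2.13), (2.11) and (2.16) give
$$|\operatorname{Tr}\psi u(H_a)|\le CT^3\int\psi\|G\|^2dx_0+CL^{-41/40}\Xi,\qquad\zeta=iT.\tag{3.1}$$
The first term on the right is at most $CTn(T)l^3$.

### 3.1. Moderate and strong field

In the moderate case $Tn(T)\le CL^{-41/40}$, which suffices.

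In the strong case $\|G\|^2\le CB\|g_{t_0}(0)\|^2+C$. Let $y_1=L^{-10/9}$, and split the spectrum of $h$ at $\pm y_1$. The two parts of Proposition A.2 give
$$T^2\int_{|t_0|\le L}\|g_{t_0}(0)\|^2dt_0\le CL^{4/9}\log L+CL^{1/2}(T/y_1)^2\le CL^{4/9}\log L.$$
So the first term in (3.1) is at most $CTBL^{22/9}\log L\le CBL$.

### 3.2. Weak field

Now $n(T)\asymp T$. If $\|b\|\ge1$, then $T^2l^3=L^{9/10}\le L^{-11/10}\Xi$ and (3.1) suffices. Assume that $\|b\|\le1$. We use a stationary form of the propagation along magnetic lines in [I1].

Write $H=H_a$ and $\Pi=-i\partial_3-A_3$. By (2.13), $\|1_SP\|_{\rm HS}^2\le CT\Xi$ for every ball $S$ of radius $l$. Since $e^{is\Pi}$ is a translation times a phase,
$$\|1_S\,k(\Pi)P\|_{\rm HS}\le C\|\hat k\|_{L^1}(T\Xi)^{1/2}.\tag{3.2}$$

The diamagnetic inequality gives $\|\varphi((i\nabla+A)^2+1)^{-1}\|_{\rm HS}\le C\|\varphi\|$ for any function $\varphi$. It also shows that $b$ is infinitesimally bounded by $(i\nabla+A)^2$, uniformly for $\|b\|\le1$. Hence $\|\varphi\langle H\rangle^{-1}\|_{\rm HS}\le C\|\varphi\|$. As $[D_A,\Pi]$ is multiplication by a matrix of norm at most $|b|$, we get
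$$\|\langle H\rangle^{-1}[H,\Pi]P\|_{\rm HS}\le C(\|b\|+\|\nabla W\|)\le CL^{-1}\Xi^{1/2}.$$

By the choice of $\chi$, $\int u=0$. So $u=\mathcal U'$ with $\operatorname{supp}\mathcal U\subset[-T,T]$ and $|\mathcal U''|\le C$. By approximation we may take $\mathcal U$ smooth. Since $[x_3,H]=2i\Pi$,
$$[x_3,\mathcal U(H)]=2i\Pi u(H)+Y,\qquad Y=2i\iint\mathcal U[\lambda,\lambda',\lambda']\,dE_H(\lambda)\,[H,\Pi]\,dE_H(\lambda').$$
The second divided difference here is bounded by
$$C1_{|\lambda'|\le T}\langle\lambda\rangle^{-1}+C1_{|\lambda|\le T}\langle\lambda'\rangle^{-1}.$$
Therefore $Y=Y_1P+PY_2$ with $\|Y_i\|_{\rm HS}\le CL^{-1}\Xi^{1/2}$.

Let $\varrho=L^{-1/8}$, $q(p)=p/(p^2+\varrho^2)$ and $k(p)=\varrho/(\varrho+ip)$. Then $pq=1-|k|^2$. Cyclicity of the trace gives
$$\operatorname{Tr}\psi q(\Pi)[x_3,\mathcal U(H)]=-i\operatorname{Tr}\psi q'(\Pi)\mathcal U(H).$$
Together with (3.2), this yields
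$$\big|\operatorname{Tr}\psi(1-|k|^2(\Pi))u(H)\big|\le C\big(T^3\varrho^{-2}+L^{-1}T^{1/2}\varrho^{-1}\big)\Xi\le CL^{-11/10}\Xi.\tag{3.3}$$

For the remaining part, commute $\psi$ with $k(\Pi)^*=\varrho\int_0^\infty e^{-\varrho s}e^{is\Pi}ds$. By (3.2),
$$\big|\operatorname{Tr}\psi|k|^2(\Pi)u(H)\big|\le CT\int\psi\,\|Pk(\Pi)^*\delta_{x_0}\|^2dx_0+CT^2(\varrho l)^{-1}\Xi.\tag{3.4}$$
In the gauge (2.9), $A_3=0$ on the axis. Thus $k(\Pi)^*\delta_{x_0}$ is the average of $\delta_{x_0-se_3}$ with weight $\varrho e^{-\varrho s}$.

Repeat the proof of (2.13) for this average. Then replace $G$ by $G^\circ$ with $w=W(z_Q,t_0)$, using Proposition 2.2 with $d=Cs$. This replacement and the terms $\mathcal R$ contribute at most $CT^{-3}L^{-2}\Xi=CTL^{-1/5}\Xi$ to the integral in (3.4). Since $B\le T$, the average of $G^\circ$ contributes at most
$$Cl^3T^2B\sum_n\int\frac{|k(p)|^2dp}{(p^2+2nB-w)^2+T^2}\le Cl^3T\varrho.$$
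So (3.4) is at most $CT^2\varrho\,\Xi=CL^{-41/40}\Xi$.

### 3.3. Main theorem of the local theory

Combining these estimates with Proposition 2.3, we obtain the following.

**Theorem 3.1.** *In the setting of Subsection 2.1,*
$$\Big|\operatorname{Tr}\psi(H_a^--H_0^-)+\int\psi\mu_B(W)b_3\Big|\le CL^{-1/100}\big(l^3L^{-1}+L\|b\|^2\big)+CBL.$$
*The last term is needed only in the strong case.*

## 4. Global trace asymptotics in the case of the Thomas–Fermi potential

### 4.1. The potential

We return to the original units. Let $\ell(x)=\min_m|x-y_m|$, $r^*=\min(Z^{-1/3},Z^{1/5}B^{-2/5})$ and $r_0=Z/B$. From now on $Z$ is large and
$$Z_m\ge cZ,\qquad cZ\le N\le Z,\qquad0<B\le Z^3,\qquad|y_m-y_{m'}|\ge cr^*\quad(m\ne m').\tag{4.1}$$
Constants may depend on $c$ and $M$. We put
$$\mathcal Q=Z^{2-\delta}+B^{4/5}Z^{3/5}.$$

By [LSY, Section IV], the Thomas–Fermi density and the chemical potential $\nu\le0$ satisfy
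$$\int\rho^{\rm TF}=N,\qquad\rho^{\rm TF}=P_B'(W),\qquad W=V-\rho^{\rm TF}*|x|^{-1}+\nu\ge\nu.$$
Again $H_a=D^2_{A^0+a}-W$.

**Proposition 4.1.** *We have $0\le V-W\le CZ/r^*$ and $W\le C\ell^{-4}$. There is a radius $\bar r\in[c'r^*,CZ^{1/5}B^{-2/5}]$ such that $W\le0$ for $\ell\ge\bar r$, and*
$$|\nabla^kW|\le CZ\ell^{-1-k}\quad\text{for }\ell\le10\bar r,\quad k=0,1,2,\tfrac52.$$
*Here $k=\frac52$ refers to the local Hölder seminorm.*

*Proof.* We have $P_B'(w)\asymp w_+^{3/2}+Bw_+^{1/2}$ and $W\le Z/\ell+\nu$. With $\int\rho^{\rm TF}\asymp Z$ this gives $\rho^{\rm TF}*|x|^{-1}+|\nu|\le CZ/r^*$.

Away from the nuclei $\Delta W=4\pi P_B'(W)$. So $W\le C\ell^{-4}$ by the Keller–Osserman bound. Comparison with $c'B^2|\cdot-x|^4$ on the ball of radius $\ell(x)/2$ about $x$ shows that $W(x)\le0$ if $\ell(x)\ge CZ^{1/5}B^{-2/5}$. Let $\bar r$ be the minimum of this radius and $Z/|\nu|$.

For $\ell\le20\bar r$ we have $|W|\le CZ/\ell$. Rescale lengths by $\ell$ and $W$ by $Z/\ell$. Since $\ell^2W_+^{1/2}+B\ell^{5/2}Z^{-1/2}\le C$, the right side of the equation is a bounded, uniformly $C^{1/2}$ function of the solution. Interior Schauder estimates finish the proof. ∎

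By (2.4),
$$\|\mu\|^2\le C\min(Z^3\log Z,\,BZ^{5/3}),\qquad\|\mu\|_{L^{5/2}}^2\le CZ^3r_0^{-3/5}.\tag{4.2}$$
Let $a^*=\frac\alpha2\nabla\times(-\Delta)^{-1}(\mu e_3)$. Then $a^*_3=0$, and for every $a$
$$\int\mu b_3=\frac2\alpha\int\nabla a^*:\nabla a,\qquad\|\nabla a^*\|^2=\alpha^2\mathcal M\le\tfrac14\alpha^2\|\mu\|^2.\tag{4.3}$$
The Calderón–Zygmund, Sobolev and Hölder inequalities give, for every $r>0$,
$$\int_{\ell\le r}\big(\alpha^2\mu^2+|\nabla a^*|^2+r^{-2}|a^*|^2\big)\le C\alpha^2Z^3(r/r_0)^{3/5}.\tag{4.4}$$

### 4.2. Trace asymptotics: $B\le Z^{9/5}$

Fix $\phi\in C_0^\infty(\{|x|<1\})$, equal to $1$ for $|x|\le\frac12$, with $(1-\phi^2)^{1/2}$ smooth. Let $\phi_R=\phi(\cdot/R)$ and
$$c_R(a)=\operatorname{Tr}\big(\phi_R(D_a^2-|x|^{-1})\phi_R\big)^--\operatorname{Tr}\big(\phi_R(-\Delta-|x|^{-1})\phi_R\big)^-.$$
There is no external field in this expression. Let $\mathsf c_m(a)$ be its analogue for the potential $Z_m|x-y_m|^{-1}$ and the cutoff $\phi_m=\phi_{R/Z}(\cdot-y_m)$.

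**Proposition 4.2.** *Let $B\le Z^{9/5}$ and $R_0\le R\le Z^{1/20}$, with $R_0$ a large constant. Then for every $a$*
$$\Big|\operatorname{Tr}H_a^--\operatorname{Tr}H_0^--\sum_m\mathsf c_m(a)+\int\mu b_3\Big|\le CR^{-1/200}(Z^2+Z\|b\|^2)+CB^{4/5}Z^{3/5}.\tag{4.5}$$

*Proof.* (a) *Partition.* Complete the $\phi_m$ to a quadratic partition of unity. Use one exterior element supported in $\{\ell\ge\bar r\}$, and regular elements supported in balls of radius $\ell/10$, boundedly many for each dyadic value of $\ell\le2\bar r$.

On a regular ball take the unit of length $p^{-1}$, where $p^2=CZ/\ell$. Its radius becomes $L\asymp(Z\ell)^{1/2}\ge c'R^{1/2}$, and $pL\asymp Z$. If the rescaled external field is weak in the sense of (2.1), subdivide into balls of radius $L^{3/5}$. Call the resulting regular elements $\theta_j$.

Outside the ball of $\theta_j$, modify $W$ so that (2.2) and (2.3) hold. Take $a$ in the Coulomb gauge, subtract its mean over the doubled ball, and cut it off. This gives operators $H_{a,j}$ of the toy-model. By the Poincaré inequality their fields satisfy $\sum_j\|b_j\|^2\le C\|b\|^2$.

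(b) *Regular zone.* Let $\mathcal I$ be the sum of the squared gradients of all elements, and $\epsilon_j$ its maximum on $\operatorname{supp}\theta_j$. In rescaled units $\epsilon_j\le CL^{-6/5}$, and $\epsilon_j\le CL^{-2}$ if the rescaled field exceeds $1$.

For a lower bound on $\operatorname{Tr}H_a^-$, use the IMS formula and $(x-\epsilon)^-\ge x^--\epsilon1_{x\le\epsilon}$. For an upper bound, use the density matrix $\sum_j\theta_j1(H_{a,j}<0)\theta_j$ plus the optimal states of the cores. In both bounds the element $\theta_j$ contributes $\operatorname{Tr}\theta_j^2H_{a,j}^-$. By (2.14) the error is $C\epsilon_j((1+B)l^3+\|b_j\|^2)$ in rescaled units.

Do the same for $a=0$, and apply Theorem 3.1 with $\psi=\theta_j^2$. In the original units, one dyadic shell produces the error
$$CL^{-1/100}\Big(Z^2+Z\sum_{j\in\text{shell}}\|b_j\|^2\Big)+CBL.$$
Since $L\le CZ^{3/5}B^{-1/5}$, these errors sum to the right side of (4.5).

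(c) *Exterior zone.* It enters only the lower bounds. There $W\le0$, and $\mathcal I$ is supported in the last shells. Apply (2.15) with $e=2\sup\mathcal I$, the supremum being over this zone. The loss is at most the error of these shells plus $CZR^{-1/2}\|b\|^2$.

(d) *Cores.* Put $y_m=0$ by a magnetic translation. We compare $K_0=D_a^2-Z_m/|x|$ with $K_1=D_{A^0+a}^2-W'$, where $W'$ is $W$, $W+\mathcal I$ or $V$. On $\operatorname{supp}\phi_m$,
$$|A^0|\le BR/Z,\qquad\big|W'-Z_m/|x|\big|\le CZ^2R^{-8/5}.$$
Hence $\pm(K_1-K_0)\le CR^{-3/5}(D_a^2+Z/|x|)$ there.

Let $\gamma$ be supported there, with $\operatorname{Tr}K_i\gamma\le0$ for $i=0$ or $i=1$. Proposition A.1 with $B=0$ gives
$$\operatorname{Tr}(D_a^2+Z/|x|)\gamma\le C(Z^2R^{1/2}+Z\|b\|^2).\tag{4.6}$$
So the two traces $\operatorname{Tr}(\phi_mK_i\phi_m)^-$ differ by at most $CR^{-1/10}(Z^2+Z\|b\|^2)$. Finally, $\int\phi_m^2\mu b_3$ is absorbed in the error by (4.4). ∎

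### 4.3. The Scott coefficient

Apply (4.5) to the neutral atom with $B=1$ and the potential $Za(Zx)$, for two values of $R$. Letting $Z\to\infty$, we see that $c_\infty(a)=\lim_{R\to\infty}c_R(a)$ exists and
$$|c_R(a)-c_\infty(a)|\le CR^{-1/200}(1+\|b\|^2).\tag{4.7}$$
Define
$$2S(\kappa)=\tfrac14+\inf_a\big(c_\infty(a)+\kappa^{-1}\|b\|^2\big),\qquad\kappa_c=\sup\{\kappa:S(\kappa)>-\infty\}.\tag{4.8}$$
By (4.7) and Proposition A.1, $\kappa_c>0$. From now on we fix $\kappa^*<\kappa_c$, allow constants to depend on it, and assume that
$$\alpha\max_mZ_m\le\kappa^*.\tag{4.9}$$

The function $S$ is concave in $1/\kappa$, and it is bounded on a slightly larger interval than $(0,\kappa^*]$. Hence, for $\kappa\le\kappa^*$ and small $\epsilon$,
$$S(\kappa/(1-\epsilon))\ge S(\kappa)-C\epsilon,\qquad\kappa^{-1}\|b\|^2\le C\ \text{ for near-minimizers in (4.8)}.\tag{4.10}$$
By (4.7) and (4.10), the limit in $R$ and the infimum can be interchanged. So for small $\kappa$, $S$ is the function of [EFS, Theorem 2.4], which is also the one in [I1]. We put
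$$\Sigma=\sum_m\big(2S(\alpha Z_m)-\tfrac14\big)Z_m^2=O(Z^2).$$

### 4.4. Estimate from below

For very strong fields a rough bound near the nuclei is enough, provided it has the sharp coefficient of the field energy.

**Proposition 4.3.** *For fixed $\kappa<\kappa_c$, $R$ and $C_1$,*
$$\operatorname{Tr}\big(D_A^2-(V+C_1Z^2)1_{\ell\le R/Z}\big)^-\ge-C(B+Z^2)-\kappa^{-1}\max_mZ_m\,\|b\|^2.$$

*Proof.* Let $\epsilon$ be a small constant. Put $r_1=\epsilon Z/(B+Z^2)$, $\lambda=Zr_1\le\epsilon$ and $\varphi_m=\phi_{r_1}(\cdot-y_m)$. Apply the IMS formula to $\lambda D_A^2$ only. The operator is then bounded below by
$$\sum_m\varphi_m\Big(\lambda D_A^2-\frac{Z_m}{|x-y_m|}\Big)\varphi_m+\frac12D_A^2-C\sum_r\frac Zr1_{\ell\le r},$$
where $r=2^kr_1\le2R/Z$.

Use Proposition A.3, and cut off $A^0$ at distance $2r_1$ from each nucleus. This gives compactly supported fields $b_m$, equal to $Be_3+b$ on $\operatorname{supp}\varphi_m$, with
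$$\sum_m\|b_m\|^2\le(1+C\epsilon)\|b\|^2+C\epsilon^{-1}B^2r_1^3.$$
Here $B^2r_1^3\le Z$. Take $\kappa'\in(\kappa,\kappa_c)$. By (4.7), (4.8) and scaling, the negative eigenvalues of the $m$-th term sum to at least $-CZ^2/\lambda-Z_m\|b_m\|^2/\kappa'$.

For the rest, apply (2.15) to $S=\{\ell\le r\}$ with
$$e=\Lambda^2r^{-2}\omega_r^{-2},\qquad\omega_r=(Zr)^{1/4}+(r_1/r)^{1/4}.$$
Multiplying by $Z/r$ and summing the geometric series, we get
$$\sum_r\frac Zr\int_{\ell\le r}\rho_\gamma\le C\Lambda^{-2}\operatorname{Tr}D_A^2\gamma+C\Lambda^3Z/r_1+C\Lambda B+C\Lambda^{-1}Z\|b\|^2.$$
Now take $\epsilon$ small and $\Lambda$ large. ∎

**Theorem 4.4.** *Under (4.1) and (4.9), for every $a$,*
$$\operatorname{Tr}H_a^-+\alpha^{-1}\|b\|^2\ge\operatorname{Tr}H_0^-+\Sigma-\alpha\mathcal M-C\mathcal Q.$$

*Proof.* (a) Let $B\le Z^{9/5}$. Take $R=Z^{1/20}$, $\epsilon=R^{-1/200}$, and the Coulomb gauge. By (4.5) and (4.3), the left side is at least
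$$\operatorname{Tr}H_0^-+\sum_m\mathsf c_m(a)+\alpha^{-1}\int\big((1-C\epsilon)|\nabla a|^2-2\nabla a^*:\nabla a\big)-C\mathcal Q.$$
The balls $\Omega_m=\{|x-y_m|\le R^2/Z\}$ are disjoint. Outside them, completing the square gives at least $-(1+C\epsilon)\alpha\mathcal M$. Inside them, (4.4) shows that the cross term costs at most $\epsilon\alpha^{-1}\int_{\Omega_m}|\nabla a|^2+CZ^{2-\delta}$.

By Proposition A.3 we may replace $a$ in $\mathsf c_m$ by a potential with field energy at most $(1+\epsilon)\int_{\Omega_m}|\nabla a|^2$. Then (4.7), (4.8) and (4.10) bound the contribution of the balls below by $\Sigma-CZ^{2-\delta}$.

(b) Let $B\ge Z^{9/5}$. Then $|\Sigma|+\alpha\mathcal M\le CZ^2\log Z\le C\mathcal Q$. Fix $\kappa\in(\kappa^*,\kappa_c)$ and a large constant $R$. If $\bar r\le R/Z$, Proposition 4.3 gives the claim directly.

Otherwise repeat steps (a)–(c) of the proof of Proposition 4.2, with a single element supported in $\{\ell\le R/Z\}$ in place of the $\phi_m$. Omit this element in the upper bound for $\operatorname{Tr}H_0^-$. In the lower bound for $\operatorname{Tr}H_a^-$, estimate it by Proposition 4.3. By (4.2), the linear term is at most $R^{-1}Z\|b\|^2+CRZ^2\log Z$. For large $R$ the total coefficient of $\|b\|^2$ is less than $\alpha^{-1}$. ∎

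## 5. Applications to the ground state energy

### 5.1. Preliminary remarks and estimate from below

Let $\mathsf D(\rho)=\frac12\iint\rho(x)\rho(x')|x-x'|^{-1}dx\,dx'$, and put
$$\mathcal F(\gamma,a)=\operatorname{Tr}(D_{A^0+a}^2-V)\gamma+\mathsf D(\rho_\gamma),$$
$$\mathcal E=\operatorname{Tr}H_0^-+\nu N-\mathsf D(\rho^{\rm TF}),\qquad\Gamma=(E_N^0-\mathcal E)_+.$$
The quantity $\Gamma$ is the mean-field error of the problem with the external field alone. It does not depend on $\alpha$. If $\operatorname{Tr}\gamma=N$, then
$$\mathcal F(\gamma,a)=\mathcal E+\operatorname{Tr}H_a\gamma-\operatorname{Tr}H_0^-+\mathsf D(\rho_\gamma-\rho^{\rm TF}).\tag{5.1}$$

Let $\Psi$ be normalized, with $\langle\Psi,\mathsf H_A\Psi\rangle+\alpha^{-1}\|b\|^2\le1$, and let $\gamma$ be its one-particle density matrix. Put $\mathcal K=Z^{7/3}+BZ$. By Proposition 4.1,
$$\operatorname{Tr}H_a\gamma+\alpha^{-1}\|b\|^2\le CZ^2/r^*\le C\mathcal K.$$
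The magnetic Lieb–Thirring inequality [LSY] gives $\operatorname{Tr}H_0^-\ge-C\int P_B(W)\ge-C\mathcal K$. So Theorem 4.4, applied with a slightly larger $\alpha$, yields $Z\|b\|^2\le C\mathcal K$.

Proposition A.1 with $V_1=(2V-Z^{4/3})_+$ now gives $\operatorname{Tr}(D_A^2+B+V)\gamma\le C\mathcal K$. By (A.2),
$$\int\rho_\gamma^{4/3}\le C(N\mathcal K)^{1/2}+C\mathcal K/Z\le C\mathcal Q.$$
The Lieb–Oxford inequality [LO] therefore implies
$$\langle\Psi,\mathsf H_A\Psi\rangle\ge\mathcal F(\gamma,a)-C\mathcal Q.\tag{5.2}$$
Combining this with (5.1) and Theorem 4.4, we obtain
$$E^*_N\ge E_N^0+\Sigma-\alpha\mathcal M-\Gamma-C\mathcal Q.\tag{5.3}$$

### 5.2. Estimate from above

Put $\mathcal Q'=\mathcal Q+\Gamma$. We prove that
$$E^*_N\le E_N^0+\Sigma-\alpha\mathcal M+C\mathcal Q'.\tag{5.4}$$
If $\mathcal Q'\ge Z^2\log Z$, it suffices to take $a=0$. So assume the opposite; in particular $B\le Z^{9/5}$. Let $R=Z^{1/20}$.

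Let $\gamma$ come from a state with energy within $1$ of $E_N^0$. Denote its density by $\rho$, and the density of its kinetic energy $(i\nabla+A^0)^2$ by $\tau$. By (5.1), (5.2) and the Lieb–Thirring inequality,
$$\mathcal F(\gamma,0)\le E_N^0+C\mathcal Q,\qquad\operatorname{Tr}H_0\gamma\le\operatorname{Tr}H_0^-+C\mathcal Q',\qquad\int(\tau+\rho^{5/3})\le C\mathcal K.\tag{5.5}$$
In particular $\rho*|x|^{-1}\le CZ^{1/6}\mathcal K^{1/2}$.

**Step 1: local bounds.** Put $\Lambda_r=Z/r+B$ and $X(r)=\int_{\ell\le r}(\tau+\Lambda_r\rho)$. Let $\theta^2+\tilde\theta^2=1$, where $\theta=1$ for $\ell\le r$ and $\theta=0$ for $\ell\ge2r$.

Since $\operatorname{Tr}H_0\tilde\theta\gamma\tilde\theta\ge\operatorname{Tr}H_0^-$, the IMS formula gives
$$\operatorname{Tr}H_0\theta\gamma\theta\le C\mathcal Q'+Cr^{-2}\int_{\ell\le2r}\rho.$$
By the Lieb–Thirring inequality,
$$X(r)\le C(\mathcal Q'+\Lambda_r^{5/2}r^3)+C(Zr)^{-1}X(2r).$$
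Also $X(r)\le C\mathcal K$ for $r\ge1$. Iteration gives
$$X(r)\le C(\mathcal Q'+\Lambda_r^{5/2}r^3)\qquad\text{for }r\ge R/Z.\tag{5.6}$$

**Step 2: the magnetization.** We construct $\gamma_+$ and $a_+$, equal to $\gamma$ and $0$ on $\{\ell\le R/Z\}$, such that $\operatorname{Tr}\gamma_+=N$ and
$$\mathcal F(\gamma_+,a_+)+\alpha^{-1}\|b_+\|^2\le E_N^0-\alpha\mathcal M+C\mathcal Q'.\tag{5.7}$$
Let $\eta=1/100$. If $B\le Z^{4/3-\eta}$, then by (4.2) we may take $(\gamma,0)$. Otherwise we displace the electrons together with the magnetic lines. An infinitesimal form of this idea was used by Fournais [F] to compute currents.

Let $r_1=Z^{-\eta}r_0\gg R/Z$ and $\varepsilon=Z^{-\eta}r_1$. Mollify $a^*$ on the scale $\varepsilon$. Then cut it off between $\ell=r_1$ and $\ell=2r_1$, and at a sufficiently large radius. Call the result $a$. By (4.4), (2.4) and Proposition 4.1,
$$\|\nabla(a-a^*)\|^2\le C\alpha^2Z^{3-3\eta/5}.$$

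Put $\xi=B^{-1}e_3\times a$. The kernel of $\nabla^k$ applied to the mollified $a^*$ is $O(\alpha(|x-x'|+\varepsilon)^{-2-k})$, and $|\mu|\le C(Z/\ell)^{3/2}1_{\ell\le\bar r}$. Hence
$$|\xi|/\ell+|\nabla\xi|+\varepsilon|\nabla^2\xi|\le g:=C\alpha B^{-1}Z^{3/2}(\ell+r_1)^{-3/2}\log Z\le Z^{-2/25}.$$

Let $\Phi_\pm=\mathrm{id}\pm\xi$, with Jacobian $J_\pm$. Let $A^0+a_\pm$ be the push-forward of the 1-form $A^0$ by $\Phi_\pm$. Let $\gamma_\pm$ be the conjugate of $\gamma$ by the unitary map $u\mapsto(J_\pm^{-1/2}u)\circ\Phi_\pm^{-1}$. The total field at $\Phi_\pm(x)$ is
$$J_\pm^{-1}\Phi_\pm'Be_3=Be_3\pm b+O(B|\nabla\xi|^2).$$
Moreover $|\mu\circ\Phi_\pm-\mu|\le Cg^{1/3}(Z/\ell)^{3/2}$, by (2.4). So (4.3) gives
$$\int\mu b_{\pm,3}=\pm2\alpha\mathcal M+O(Z^{2-\delta}),\qquad\alpha^{-1}\|b_\pm\|^2=\alpha\mathcal M+O(Z^{2-\delta}).\tag{5.8}$$

Pull $\mathcal F(\gamma_\pm,a_\pm)$ back by $\Phi_\pm$. The orbital kinetic energy of $u$ becomes
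$$\int\big|(\Phi'_\pm)^{-\mathsf T}\big(-i\nabla-A^0+\tfrac i2\nabla\log J_\pm\big)u\big|^2.$$
When we add the expressions for the two signs, all terms linear in $\xi$ cancel. For the Coulomb repulsion use $|\xi(x)-\xi(x')|\le C(g(x)+g(x'))|x-x'|$. We obtain
$$\mathcal F(\gamma_+,a_+)+\mathcal F(\gamma_-,a_-)-2\mathcal F(\gamma,0)\le C\int g^2\Big(\tau+\big(B+\varepsilon^{-2}+Z/r_1+\rho*|x|^{-1}\big)\rho\Big).$$

The coefficient of $\rho$ is at most $CZ^\eta B$. Summing (5.6) over $r=2^kr_1$, we bound the right side by
$$C\mathcal Q'+CZ^{7\eta/2}\alpha^2Z^3B^{1/2}\log^3Z\le C\mathcal Q'.$$
On the other hand $\mathsf c_m(a_-)=0$. So (5.1), (4.5) and (5.8) give
$$\mathcal F(\gamma_-,a_-)\ge\mathcal E+2\alpha\mathcal M-C\mathcal Q.$$
Together with (5.5) and (5.8), this proves (5.7).

**Step 3: the cores.** Take a near-minimizer in (4.8) for $\kappa=\alpha Z_m$, in the Coulomb gauge. Apply Proposition A.3 with the radii $R^{1/2}$ and $RZ_m/(2Z)$, and rescale. By (4.7) and (4.10) we get $a_m$, supported where $\phi_m=1$, with
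$$\|b_m\|^2\le CZ,\qquad\sum_m\big(\mathsf c_m(a_m)+\alpha^{-1}\|b_m\|^2\big)\le\Sigma+CZ^{2-\delta}.$$

Put $\tilde\phi=(1-\sum\phi_m^2)^{1/2}$ and
$$\gamma_m=\phi_m1\big(\phi_m(D^2_{A^0+a_m}-V)\phi_m<0\big)\phi_m,\qquad\gamma'=\tilde\phi\gamma_+\tilde\phi+\sum_m\gamma_m,\qquad a'=a_++\sum_ma_m.$$
By the IMS formula and step (d) of the proof of Proposition 4.2, the one-particle energy of $(\gamma',a')$ exceeds that of $(\gamma_+,a_+)$ by at most
$$\sum_m\mathsf c_m(a_m)+CZ^{2-\delta}+C(Z/R)^2\int_{\ell\le R/Z}\rho.$$
The last term is $O(\mathcal Q')$ by (5.6).

By (4.6) and (A.2), $\operatorname{Tr}\gamma_m\le CR^{3/2}$ and $\int\rho_{\gamma_m}^{4/3}\le CZR$. So the repulsion increases by at most $CZR^2+CR^{3/2}Z^{1/6}\mathcal K^{1/2}\le CZ^{2-\delta}$.

Finally, multiply $\gamma'$ by $\min(1,N/\operatorname{Tr}\gamma')\ge1-CR^{3/2}/Z$. Since $|E_N^0|\le C\mathcal K$, this costs at most $CR^{3/2}\mathcal K/Z\le CZ^{2-\delta}$. Any missing charge can be placed far away in the lowest Landau level, at arbitrarily small cost. Lieb's variational principle [L], $\inf\operatorname{Spec}\mathsf H_{A^0+a}\le\mathcal F(\gamma,a)$ for $\operatorname{Tr}\gamma=N$, now gives (5.4).

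### 5.3. Main theorems

Estimates (5.3) and (5.4) prove the following.

**Theorem 5.1.** *There is an absolute constant $\delta>0$ such that, under (4.1) and (4.9),*
$$E_N^*=E_N^0+\sum_m\big(2S(\alpha Z_m)-\tfrac14\big)Z_m^2-\alpha\mathcal M+O\big(Z^{2-\delta}+B^{4/5}Z^{3/5}+\Gamma\big).$$

**Proposition 5.2.** *Under (4.1), if $B\ge Z^{4/3}$, then*
$$\mathcal M=\frac2{45\pi^3}\sum_mZ_m^3\,\log(BZ^{-4/3})+O(Z^3).$$

*Proof.* Now $r^*/r_0=(BZ^{-4/3})^{3/5}$ and $\bar r\le Cr^*$. Write $\mu=\sum\mu_m+\mu_{\rm in}+\mu_{\rm out}$, where $\mu_{\rm in}=\mu1_{\ell<r_0}$ and
$$\mu_m=\frac1{3\pi^2}\Big(\frac{Z_m}{|x-y_m|}\Big)^{3/2}1_{\{r_0\le|x-y_m|\le cr^*/3\}}.$$
For $\ell\ge r_0$ we have $\mu=W_+^{3/2}/(3\pi^2)$. So Proposition 4.1 and (2.4) give
$$|\mu_{\rm out}|\le CZ^{3/2}\ell^{-1/2}(r^*)^{-1}1_{\ell\le Cr^*},\qquad|\mu_{\rm in}|\le CB^{1/2}Z/\ell.$$
Consequently each of
$$\|\mu_{\rm in}\|^2,\qquad\|\mu_{\rm out}\|^2,\qquad\|\mu_{\rm in}\|_{L^{5/3}}\|\mu_m\|_{L^{5/2}},\qquad\|\mu_{\rm out}\|_{L^{5/2}}\|\mu_m\|_{L^{5/3}}$$
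is $O(Z^3)$.

The multiplier in (1.3) is bounded on $L^{5/2}$, and its kernel is $O(|x|^{-3})$. Hence, up to $O(Z^3)$, only the terms that pair $\mu_m$ with itself contribute. Since $\mu_m$ is radial, each equals
$$\frac14\cdot\frac23\|\mu_m\|^2=\frac2{27\pi^3}Z_m^3\log\frac{r^*}{r_0}+O(Z^3).\qquad∎$$

For atoms we combine Theorem 5.1 with Ivrii's results for the external field alone. They state that for $M=1$, under (4.1), both
$$E_N^0-\mathcal E_N^{\rm TF}-\tfrac14Z^2\qquad\text{and}\qquad\operatorname{Tr}H_0^-+\int P_B(W)-\tfrac14Z^2$$
are $O(Z^{5/3}+B^{1/3}Z^{4/3}+B^{4/5}Z^{3/5})$. The first is [I2, Theorem 0.2]. The second is the trace estimate behind it; see [I3, Section 3] and the summary in [H, Section 1.1]. (There $W$ is mollified on a microscopic scale. For $W$ itself the estimate is the case without self-generated field in [I1, Sections 5.4 and 6.1].)

This remainder is $O(\mathcal Q)$. Since $\mathcal E_N^{\rm TF}=-\int P_B(W)+\nu N-\mathsf D(\rho^{\rm TF})$, it follows that $\Gamma=O(\mathcal Q)$. We arrive at the following theorem.

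**Theorem 5.3.** *Let $M=1$, $cZ\le N\le Z$, $0<B\le Z^3$ and $\alpha Z\le\kappa^*<\kappa_c$. Then, as $Z\to\infty$,*
$$E^*_N=\mathcal E^{\rm TF}_N+2S(\alpha Z)Z^2-\alpha\mathcal M+O\big(Z^{2-\delta}+B^{4/5}Z^{3/5}\big).$$
*In particular, for $Z^{4/3}\le B\le Z^3$,*
$$E^*_N=\mathcal E^{\rm TF}_N-\frac2{45\pi^3}\alpha Z^3\log(BZ^{-4/3})+O\big(Z^2+B^{4/5}Z^{3/5}\big).$$

**Remark 5.4.** Take $N=Z$, $B=Z^{27/20}$ and $\alpha=\kappa/Z$ with a small fixed $\kappa$. Then (1.6) holds and (1.7) is $O(Z^2)$. But Theorem 5.3 gives $E_N^*-\mathcal E_N^{\rm TF}\asymp-Z^2\log Z$. So the formula of [I1, Section 7.4] cannot hold as stated, and the magnetization term has to be included.

## A. Appendices

### A.1. A Lieb–Loss–Solovej estimate

**Proposition A.1.** *Let $B\ge0$, $0\le V_1\le C_0Z/\ell$ and $V_2\ge0$. Then*
$$\operatorname{Tr}(D_A^2+B-V_1-V_2)^-\ge-C\int(V_1+V_2)^{5/2}-CZ^{-3}\int V_2^4-CZ\|b\|^2.\tag{A.1}$$
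*Consequently, for every density matrix,*
$$\int\min(\rho_\gamma^{5/3},Z\rho_\gamma^{4/3})\le C\operatorname{Tr}(D_A^2+B)\gamma+CZ\|b\|^2.\tag{A.2}$$

*Proof.* We use the running energy scale of [LLS]. For $0<\lambda\le1$,
$$D_A^2+B\ge\lambda\big((i\nabla+A)^2-|b|\big).$$
To count the eigenvalues below $-e$, take $\lambda=\min(1,E/e)$, where $E$ is a large multiple of $Z^2$. For $e\ge E$ the hydrogen bound gives $\frac\lambda2(i\nabla+A)^2\ge V_1-e/2$.

By the Cwikel–Lieb–Rozenblum inequality, the number of these eigenvalues is at most
$$C\int\Big[\big(|b|-e^2/(4E)\big)_+^{3/2}+(V_1+V_2-e/2)_+^{3/2}+(e/E)^{3/2}(V_2-e/4)_+^{3/2}\Big]dx.$$
Integration in $e$ gives (A.1). For (A.2), take $V_1=0$ and $V_2=c'\min(\rho_\gamma^{2/3},Z\rho_\gamma^{1/3})$ with small $c'$. ∎

### A.2. Estimates for the one-dimensional operator

**Proposition A.2.** *Let $h$ be as in Subsection 2.3, and assume (2.2) and (2.3).*

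(i) *For all $E$, $t$ and $y\ge1/L$, we have $1(|h-E|\le y)(t,t)\le Cy^{1/2}$.*

(ii) *The operator $h$ has at most $CL^{4/9}\log L$ eigenvalues in $[-L^{-10/9},L^{-10/9}]$.*

*Proof.* (i) Rescale so that $y=1$; then $|W''|\le C$. It suffices to bound $(h-E-i)^{-1}$ from $L^2$ to $L^\infty$, and such a bound survives bounded perturbations. After mollifying on the unit scale, we may therefore assume that all derivatives of $W$ of order at least $2$ are bounded.

Then $\|e^{ish}\|_{L^1\to L^\infty}\le C|s|^{-1/2}$ for small $|s|$; see [KT, Theorem 1(b)], an estimate going back to Fujiwara. Hence $\|\varphi(h-E)\|_{L^1\to L^\infty}\le C$ for a fixed $\varphi\ge0$ with $\hat\varphi$ supported near $0$. Summing over translates of $\varphi$ gives the resolvent bound.

(ii) Let $\lambda=L^{5/9}$. Cut $[-2L,2L]$ by Dirichlet conditions into $O(L^{4/9})$ intervals of length comparable to $\lambda$. Each cut changes the counting function by at most one. On each interval, $W$ is within $C\lambda^{-2}$ of a quadratic polynomial.

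For a bounded quadratic $q$ on such an interval, $-\partial_t^2-q$ has $\pi^{-1}\int q_+^{1/2}+O(\log L)$ negative eigenvalues. Indeed, cut the interval into $O(\log L)$ pieces. On each piece either $q\le\lambda^{-2}$, or $q$ is positive, monotone and varies by a factor of at most $2$. On each piece the error is $O(1)$, by Sturm comparison or by the Prüfer transformation.

Finally, shifting $q$ by $C\lambda^{-2}$ changes the integral by $O(1)$. ∎

### A.3. Cutting off a vector potential

**Proposition A.3.** *Let $r'\ge4r$ and let $a$ be smooth. There is $\tilde a\in C_0^\infty(\{|x|<r'\})$ such that $\tilde a-a$ is constant for $|x|\le r$ and*
$$\|\nabla\times\tilde a\|^2\le\|\nabla\tilde a\|^2\le\big(1+C(r/r')^3\big)\int_{|x|<r'}|\nabla a|^2.$$

*Proof.* Subtract from $a$ its mean over the sphere $|x|=2r$. On the annulus $2r<|x|<r'$, replace it by the harmonic function with the same inner boundary values and zero outer values.

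For a spherical harmonic of degree $k\ge1$, the energy of this function exceeds the minimal energy with free outer values by a factor $1+O((2r/r')^{2k+1})$. This follows from the explicit solutions $|x|^k$ and $|x|^{-k-1}$. It remains to smooth the result outside $\{|x|\le r\}$. ∎
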